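\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.93cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{theoremprime}{Theorem A$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{\operatorname}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Hilbert functions and the $\SL(2,\C)$ Casson-Lin invariant]{Hilbert functions and the sheaf-theoretic $\mathbf{SL}(2,\C)$ Casson-Lin invariant}
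\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\^ot\'e and Neithalath that the sheaf-theoretic $\SL(2,\C)$ Casson-Lin invariant of a knot takes the same value for all but finitely many meridian traces. The Behrend function of a critical locus is determined by a Hilbert function, and this Hilbert function is constructible in families by generic freeness. We also give short proofs of their connected sum formula and of their generic constancy theorem for arbitrary affine schemes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $K$ be a knot in a closed, oriented $3$-manifold $Y$. For $\tau\in\C$, let $\sX^\tau_{irr}(K)$ be the scheme of irreducible $\SL(2,\C)$ characters of $\pi_1(Y-K)$ with trace $\tau$ on the meridian. When $\tau\in(-2,2)$, C\^ot\'e and Manolescu \cite{CM} constructed a perverse sheaf on this scheme whose hypercohomology $\HP^*_\tau(K)$ is a knot invariant. Its Euler characteristic $\chi_\tau(K)$ is the $\tau$-weighted $\SL(2,\C)$ Casson-Lin invariant. Equivalently,
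\begin{equation}\label{eq:def}
\chi_\tau(K)=\chi_B(\sX^\tau_{irr}(K)),
\end{equation}
where $\chi_B$ is the Euler characteristic weighted by the Behrend function. Following C\^ot\'e and Neithalath \cite{CN}, we take \eqref{eq:def} as the definition for all $\tau\in\C$.

Our purpose is to simplify the proofs of the two main theorems of \cite{CN}.

\begin{theoremletter}\label{thm:A}
For every knot $K$ in a closed, oriented $3$-manifold, there is an integer $\chi_{CL}(K)$ such that $\chi_\tau(K)=\chi_{CL}(K)$ for all but finitely many $\tau\in\C$.
\end{theoremletter}

\begin{theoremletter}\label{thm:B}
If $K_1$ and $K_2$ are knots in integral homology $3$-spheres, then
\[
\chi_{CL}(K_1\#K_2)=\chi_{CL}(K_1)+\chi_{CL}(K_2).
\]
\end{theoremletter}

As in \cite{CN}, the character schemes may be singular, non-reduced and of any dimension.

C\^ot\'e and Neithalath obtain Theorem \ref{thm:A} from the following general statement \cite[Thm.\ A$'$ and Thm.\ 3.1]{CN}. We do not need it, but our method shortens its proof too, as we show in the appendix.

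\begin{theoremprime}
Let $X$ be an affine scheme of finite type over $\C$, let $X^0\subset X$ be open, and let $t\colon X\to\A^1$ be a morphism. Then $\chi_B(X^0_\tau)$ takes the same value for all but finitely many $\tau\in\C$.
\end{theoremprime}

\subsection{Earlier work}

The only earlier proof of Theorem \ref{thm:A} that we know is the one in \cite{CN}. It follows each ingredient of the Behrend function through the family. The components of the normal cone are separated on an \'etale cover of the base, and their multiplicities and dimensions are spread out. Their images are then stratified, the local Euler obstruction is restricted to transverse slices, and the strata are trivialized using a compactification and Verdier's isotopy theorem \cite{verdier}.

Theorem \ref{thm:B} was proved for smooth character schemes in \cite[Sec.\ 7]{CM}, and in general in \cite[Sec.\ 4]{CN}. The latter proof builds a holomorphic $\C^*$ action from a Goldman flow on a Heegaard surface, and studies its finite subgroups using triangulations and a spectral sequence.

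The Hilbert function that we use is due to Achilles and Manaresi \cite{AM}. Its relation to the Milnor fiber comes from work of Massey \cite{massey}, Gaffney and Gassler \cite{GG}, and Achilles and Rams \cite{AR}. Controlling Hilbert functions by generic freeness is a standard technique. Finer results on the leading coefficients in families, which we do not use, are proved in \cite{GG, CPU}. Our contribution is the observation that these tools let one bypass the argument of \cite{CN}.

\subsection{Summary of the proofs}

For $\tau\ne\pm2$, the scheme $\sX^\tau_{irr}(K)$ is locally the critical locus of a holomorphic function. The proof of Theorem \ref{thm:A} has two steps.
\begin{enumerate}
\item On a critical locus with ideal $I$, the Behrend function at a point with maximal ideal $\m$ is determined by the Hilbert function of $\gr_\m\gr_I$ (Proposition \ref{prop:determines}).
\item In any algebraic family, this Hilbert function is constant on the pieces of a finite algebraic partition of the total space (Proposition \ref{prop:partition}).
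\end{enumerate}
Hence the Behrend functions of the fibers form a single constructible function. Its pushforward is constructible on the line, and so is constant off a finite set.

Step (2) consists of two applications of generic freeness, and it replaces the cover, the stratifications and the Euler obstructions of \cite{CN}. For step (1) we quote one classical result not used in \cite{CN}, a formula for the Euler characteristic of the Milnor fiber (Theorem \ref{thm:milnor}). That formula concerns a single germ and says nothing about families. The appendix gives a second, somewhat longer proof of Theorem \ref{thm:A} which uses neither this formula nor the description as a critical locus.

For Theorem \ref{thm:B} we keep the decomposition into Type I and Type II representations, and the idea of a torus action, from \cite{CM, CN}. We simplify by fixing the image of the meridian. The representation scheme of $K_1\#K_2$ then becomes a product, and the torus action becomes algebraic.

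\section{Context and background material}

\subsection{Notation and conventions}

Schemes are separated and of finite type over $\C$, points are closed, and fibers are scheme-theoretic. ``Almost all'' means all but finitely many. For an ideal $I$ in a ring $B$, we write $\gr_IB=\bigoplus_{j\ge0}I^j/I^{j+1}$. A scheme $X$ is \emph{critical at $x$} if the analytic germ $(X,x)$ is isomorphic to the germ $\op{Crit}(f)$ defined by the Jacobian ideal of a holomorphic germ $f\colon(\C^N,0)\to(\C,0)$.

\subsection{Review of character schemes}\label{sec:characters}

Let $\Gamma=\pi_1(Y-K)$ and let $m\in\Gamma$ be a meridian. Let $\sR(K)=\op{Spec}\mathcal A$ be the scheme of homomorphisms $\rho\colon\Gamma\to\SL_2$, and let $t=\op{Tr}\rho(m)\in\mathcal A^{\SL_2}$. As in \cite[Sec.\ 2.1]{CM}, put
\[
\sR^\tau(K)=\op{Spec}\mathcal A/(t-\tau),\qquad \sX(K)=\sR(K)\git\SL_2,\qquad \sX^\tau(K)=\sR^\tau(K)\git\SL_2 .
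\]
The subscript $irr$ denotes the open subscheme of irreducibles. Taking $\SL_2$-invariants preserves the exactness of $\mathcal A\xrightarrow{t-\tau}\mathcal A\to\mathcal A/(t-\tau)\to0$. Therefore, for every $\tau$, the scheme $\sX^\tau(K)$ is the fiber of $t\colon\sX(K)\to\A^1$ over $\tau$, and $\sX^\tau_{irr}(K)$ is the corresponding fiber of $\sX_{irr}(K)$.

The construction of $\HP^*_\tau(K)$ begins by using a Heegaard splitting to write $\sX^\tau_{irr}(K)$ as the scheme-theoretic intersection of two complex Lagrangian submanifolds of a holomorphic symplectic manifold \cite[Sec.\ 3]{CM}. In suitable Darboux coordinates these are the zero section and the graph of some $df$. Thus
\begin{equation}\label{eq:critical}
\text{for $\tau\neq\pm2$, the scheme $\sX^\tau_{irr}(K)$ is critical at each of its points.}
\end{equation}
The stronger assumption $\tau\in(-2,2)$ serves in \cite{CM} only to show that the perverse sheaf is independent of the splitting, which plays no role here; see \cite[Sec.\ 1]{CM} and \cite[Sec.\ 5.1]{CN}.

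\subsection{Constructible functions}

A function $\varphi\colon X(\C)\to\Z$ is \emph{constructible} if it is constant on the pieces of a finite partition of $X$ into Zariski locally closed subsets $X_i$. We set $\chi(X,\varphi)=\sum_i\varphi(X_i)\chi_c(X_i)$, where $\chi_c$ is the Euler characteristic with compact supports. This is independent of the partition because $\chi_c$ is additive. (On complex varieties, $\chi_c$ equals the ordinary Euler characteristic.)

The following Fubini theorem is well known; cf.\ \cite{macpherson, viro}. We include an elementary proof to show that no isotopy theorem is needed.

\begin{lemma}\label{lem:fubini}
Let $p\colon X\to X'$ be a morphism of affine schemes and let $\varphi$ be constructible on $X$. Then $p_*\varphi(y):=\chi(p^{-1}(y),\varphi)$ is constructible on $X'$, and $\chi(X',p_*\varphi)=\chi(X,\varphi)$.
\end{lemma}

\begin{proof}
Passing to the graph of $p$ and extending $\varphi$ by zero, we may assume that $p$ is the projection $\C^{a+b}\to\C^a$.

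Suppose that $b=1$. The sets $\{g\neq0\}$, for $g$ a polynomial, are closed under intersection and generate the Boolean algebra of constructible sets. By linearity, we may therefore take $\varphi$ to be the indicator function of $\{g=0\}$, where $g$ may be the zero polynomial. By Chevalley's theorem, $\C^a$ has a finite partition into locally closed sets $Z$ on which $g(y,\cdot)$ either vanishes identically, or has constant degree and a constant number $r$ of distinct roots. Over $Z$, the set $\{g=0\}$ is then $Z\times\C$ or, by continuity of roots, an $r$-sheeted covering space. Its Euler characteristic is $\chi_c(Z)$ or $r\chi_c(Z)$ respectively, and both claims follow.

In general, forget one coordinate at a time. The second claim, applied within each fiber of $p$, shows that $p_*$ is the composite of the $b$ resulting pushforwards.
\end{proof}

\subsection{The Behrend function and the Milnor fiber}

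Behrend \cite{behrend} attaches to each scheme $X$ a constructible function $\nu_X$, which is preserved by isomorphisms and by restriction to open subschemes. One sets $\chi_B(X)=\chi(X,\nu_X)$. The general definition is needed only in the appendix. If $(X,x)\cong\op{Crit}(f)$ for a germ $f$ on $(\C^N,0)$ with Milnor fiber $\op{MF}_f$, then
\begin{equation}\label{eq:PP}
\nu_X(x)=(-1)^N\bigl(1-\chi(\op{MF}_f)\bigr),
\end{equation}
by a theorem of Parusi\'nski and Pragacz; see \cite[Thm.\ 4.7]{JS}. The right side is the stalk Euler characteristic of the perverse sheaf of vanishing cycles, which is why \eqref{eq:def} holds.

\begin{definition}
Let $\mathcal O$ be a ring of polynomials or of convergent power series over $\C$, and let $I$ be an ideal contained in a maximal ideal $\m$. The bigraded ring $\gr_\m\gr_I\mathcal O$ has Hilbert function
\[
h(i,j)=\dim_\C\frac{\m^iI^j+I^{j+1}}{\m^{i+1}I^j+I^{j+1}}\qquad(i,j\ge0).
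\]
If $I$ and $\m$ are the ideals of a closed subscheme $X\subset\A^n$ and a point $x\in X$, we denote it by $h_{X,x}$.
\end{definition}

The function $h$ is unchanged by completion at $\m$. So $h_{X,x}$ can be computed in any local holomorphic coordinates on $\A^n$.

\begin{theorem}[Massey, Gaffney--Gassler, Achilles--Rams]\label{thm:milnor}
Let $f\colon(\C^N,0)\to(\C,0)$ be a holomorphic germ whose critical locus contains $0$ and has codimension at least $3$. Let $h$ be the Hilbert function associated to its Jacobian ideal. For $i,j\gg0$, the sum $\sum_{u\le i,\,v\le j}h(u,v)$ is a polynomial of degree $N$. If its leading form is written as $\sum_{k=0}^N\frac{c_k}{k!\,(N-k)!}\,i^kj^{N-k}$, then
\[
(-1)^N\bigl(1-\chi(\op{MF}_f)\bigr)=\sum_{k=0}^N(-1)^kc_k .
\]
\end{theorem}

The $c_k$ form the multiplicity sequence of \cite{AM}. By \cite{AR}, $c_k$ is the Segre number of the ideal in codimension $N-k$. For a Jacobian ideal this is the generic L\^e number $\lambda^k_f(0)$ \cite[Introduction and (2.1)]{GG}, and the formula in terms of L\^e numbers is \cite[Thm.\ 3.3]{massey}. For an isolated critical point, $c_0$ is the Milnor number, the other $c_k$ vanish, and one recovers Milnor's formula. The codimension hypothesis merely spares us a discussion of degenerate cases.

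\section{Generic independence of the weight}

\subsection{Reduction to Hilbert functions}

\begin{proposition}\label{prop:determines}
Let $X,X'\subset\A^n$ be closed subschemes which are critical at $x$ and $x'$ respectively. If $h_{X,x}=h_{X',x'}$, then $\nu_X(x)=\nu_{X'}(x')$.
\end{proposition}

\begin{proof}
Embed $\A^n$ as a coordinate subspace of $\A^N$, with $N\ge n+3$ large. This adds the $N-n$ new coordinates to each ideal, and so adjoins $N-n$ polynomial variables of bidegree $(0,1)$ to each bigraded ring. The two Hilbert functions therefore remain equal.

Write $(X,x)\cong\op{Crit}(f)$ and $(X',x')\cong\op{Crit}(f')$. Adding squares of new variables does not change a critical locus, so we may assume that $f$ and $f'$ are germs on $\C^N$. Two embeddings of an analytic germ in $(\C^N,0)$ differ by a change of coordinates \cite[Lem.\ I.1.23]{GLS}. Hence the Jacobian ideals of $f$ and $f'$ have the same Hilbert function. Now apply Theorem \ref{thm:milnor} and \eqref{eq:PP}.
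\end{proof}

\subsection{Hilbert functions in families}

Let $A$ be the coordinate ring of an irreducible affine variety. Grothendieck's generic freeness lemma states that any finitely generated $A$-algebra becomes a free module after inverting a suitable nonzero element of $A$ \cite[Thm.\ 14.4]{eisenbud}. For a point $s\in\op{Spec}A$, we write $\C(s)$ for its residue field.

\begin{lemma}\label{lem:flat}
Let $I$ be an ideal in a finitely generated $A$-algebra $B$. After inverting a nonzero element of $A$, the ring $\gr_IB$ is flat over $A$, and
\[
(\gr_IB)\otimes_A\C(s)=\gr_{IB_s}B_s\qquad\text{for every point $s$, where }B_s=B\otimes_A\C(s).
\]
\end{lemma}

\begin{proof}
The $A$-algebra $\gr_IB$ is finitely generated, so we may assume that it is free. Its summands $I^j/I^{j+1}$ are then flat, and hence so are their iterated extensions $B/I^j$. Thus $0\to I^j\to B\to B/I^j\to0$ stays exact after tensoring with $\C(s)$. This says that $I^j\otimes_A\C(s)=I^jB_s$ for all $j$, and the claim follows by taking quotients.
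\end{proof}

\begin{proposition}\label{prop:partition}
Let $X\subset\A^1\times\A^n$ be a closed subscheme, with fibers $X_\tau\subset\A^n$. Then $X$ has a finite partition into locally closed subsets on each of which $(\tau,x)\mapsto h_{X_\tau,x}$ is constant.
\end{proposition}

\begin{proof}
By Noetherian induction, it suffices to prove constancy on a dense open subset of each irreducible closed subvariety $\op{Spec}A\subset X$. Let $g_1(t,z),\dots,g_r(t,z)$ generate the ideal of $X$, and let $\bar t,\bar z_1,\dots,\bar z_n\in A$ be the images of the coordinates. Put
\[
B=A[w_1,\dots,w_n],\qquad \m=(w_1,\dots,w_n),\qquad I=\bigl(g_1(\bar t,\bar z+w),\dots,g_r(\bar t,\bar z+w)\bigr).
\]
At a point $s=(\tau,x)$ of $\op{Spec}A$, the ideal $IB_s\subset\C[w]$ defines $X_\tau$, translated so that $x$ is the origin.

Apply Lemma \ref{lem:flat} to $I\subset B$, and then to the ideal generated by $\m$ in $\gr_IB$. After inverting a nonzero element of $A$, the bigraded ring $G=\gr_\m\gr_IB$ is flat over $A$, and $G\otimes_A\C(s)$ has Hilbert function $h_{X_\tau,x}$. Each piece $G^{i,j}$ is a finitely generated flat module over the domain $B/\m=A$, so it is locally free of constant rank. This rank is $h_{X_\tau,x}(i,j)$.
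\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Embed $\sX(K)$ as a closed subscheme of $\A^1\times\A^n$, with first coordinate $t$. Define a function $\varphi$ on $\sX(K)$ by
\[
\varphi(\tau,x)=\nu_{\sX^\tau_{irr}(K)}(x)\qquad\text{if $\tau\ne\pm2$ and $x$ is irreducible,}
\]
and by $\varphi=0$ outside this open set. By \eqref{eq:critical} and Proposition \ref{prop:determines}, the value of $\varphi$ on the open set depends only on $h_{\sX^\tau(K),x}$. So $\varphi$ is constructible by Proposition \ref{prop:partition}. By Lemma \ref{lem:fubini}, $t_*\varphi$ is constructible on $\A^1$, and is therefore constant off a finite set. Finally, $t_*\varphi(\tau)=\chi_\tau(K)$ for $\tau\neq\pm2$. \qed

\section{Additivity under connected sums}

\subsection{Fixing the meridian}

Write $\tau=\lambda+\lambda^{-1}$ with $\lambda\ne\pm1$. Let $D=\op{diag}(\lambda,\lambda^{-1})$, and let $T\subset\SL_2$ be the diagonal torus. Let $S(K)\subset\sR(K)$ be the closed subscheme defined by $\rho(m)=D$. The subscheme $\{\op{Tr}=\tau\}\subset\SL_2$ is smooth, and it is the conjugacy class $\SL_2/T$ of $D$. Hence $\sR^\tau(K)=\SL_2\times^TS(K)$, and
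\[
\sX^\tau(K)=S(K)\git T .
\]
The points of $\sX^\tau_{irr}(K)$ are the $T$-orbits in $S_{irr}(K)$, and these have stabilizer $\{\pm1\}$.

Suppose now that $Y$ is an integral homology sphere. Let $e\colon\Gamma\to H_1(Y-K)\cong\Z$ be the abelianization, with $e(m)=1$. The only diagonal representation in $S(K)$ is $\alpha(\gamma)=D^{e(\gamma)}$. The next lemma is a weak form of a classical observation of Burde \cite{burde} and de Rham \cite{derham}.

\begin{lemma}\label{lem:reducible}
For almost all $\lambda$, the scheme $S(K)$ is the disjoint union of $S_{irr}(K)$ and the reduced point $\alpha$.
\end{lemma}

\begin{proof}
For $z\in\C^*$, consider the space of cocycles
\[
U(z)=\{u\colon\Gamma\to\C\mid u(\gamma\gamma')=u(\gamma)+z^{e(\gamma)}u(\gamma'),\ u(m)=0\}.
\]
A finite presentation of $\Gamma$ exhibits $U(z)$ as the kernel of a matrix of Laurent polynomials in $z$. We have $U(1)=0$ because $m$ generates $H_1(Y-K)$. Hence $U(z)=0$ for almost all $z$, and we may assume that $U(\lambda^2)=U(\lambda^{-2})=0$.

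The Zariski tangent space of $S(K)$ at $\alpha$ consists of the $\op{Ad}\alpha$-cocycles $\Gamma\to\mathfrak{sl}_2$ which vanish on $m$. This space is $U(\lambda^2)\oplus U(1)\oplus U(\lambda^{-2})=0$, so $\alpha$ is isolated and reduced. A reducible $\rho\in S(K)$ preserves an eigenline of $D$, so it is upper or lower triangular, with diagonal part $\alpha$. The off-diagonal entry of $\rho(\gamma)\alpha(\gamma)^{-1}$ defines an element of $U(\lambda^{\pm2})=0$. Thus $\rho=\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $K=K_1\#K_2$. By van Kampen's theorem, the group of $K$ is obtained from the free product of the groups of $K_1$ and $K_2$ by identifying their meridians. Therefore $S(K)=S(K_1)\times S(K_2)$ as schemes.

Choose $\lambda$ so that Lemma \ref{lem:reducible} holds for $K_1$ and $K_2$. Write $S_i=S_{irr}(K_i)$ and $X_i=S_i\git T=\sX^\tau_{irr}(K_i)$. Then $S(K)=(\alpha_1\sqcup S_1)\times(\alpha_2\sqcup S_2)$, and its only reducible point is $(\alpha_1,\alpha_2)$. Taking quotients gives a disjoint union of affine schemes
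\[
\sX^\tau_{irr}(K)=X_1\sqcup X_2\sqcup X_{\mathrm{II}},\qquad X_{\mathrm{II}}=(S_1\times S_2)\git T .
\]
Conjugating only the first factor defines an algebraic action of $T/\{\pm1\}\cong\C^*$ on $X_{\mathrm{II}}$. Each fiber of the projection $p\colon X_{\mathrm{II}}\to X_1\times X_2$ is a single free orbit. The Behrend function is invariant under automorphisms, so it is constant on these fibers. Since $\chi_c(\C^*)=0$, we get $p_*\nu_{X_{\mathrm{II}}}=0$, and Lemma \ref{lem:fubini} gives $\chi_B(X_{\mathrm{II}})=0$. Hence $\chi_\tau(K)=\chi_\tau(K_1)+\chi_\tau(K_2)$ for almost all $\tau$. \qed

\section{Appendix: arbitrary schemes}

Here we deduce Theorem A$'$ from Lemmas \ref{lem:fubini} and \ref{lem:flat}. As in \cite[Sec.\ 3]{CN}, we specialize the normal cone and keep track of its components. We handle the Euler obstruction by another application of Lemma \ref{lem:flat}, in place of stratification theory.

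\subsection{Definitions}

We recall the definition of $\nu_X$ from \cite[Sec.\ 1]{behrend}. Let $V\subset\A^n$ be an irreducible closed subvariety of dimension $d$. Its Nash blow-up $\mu\colon\widehat V\to V$ is the closure in $V\times\op{Gr}(d,n)$ of the graph of the Gauss map. If $\mathcal T$ is the tautological bundle and $s$ denotes the Segre class, the local Euler obstruction is
\[
\Eu(V)(v)=\int c(\mathcal T)\cap s(\mu^{-1}(v),\widehat V).
\]
It is extended by zero off $V$, and linearly to cycles. Let $X\subset\A^n$ be a closed subscheme with normal cone $\pi\colon C\to X$, and write the fundamental cycle of $C$ as $\sum m_i[C_i]$. Then
\[
\nu_X=\Eu(\mathfrak c_X),\qquad \mathfrak c_X=\sum_i(-1)^{\dim\pi(C_i)}m_i\,[\pi(C_i)] .
\]

\subsection{Cycles and Euler obstructions of general fibers}

Let $W$ be an irreducible variety dominating $\A^1$, and let $W'\subset W$ be a dense open subset. Then
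\begin{equation}\label{eq:dense}
\text{for almost all $\tau$, the fiber $W_\tau$ is generically reduced and $W'_\tau$ is dense in it.}
\end{equation}
Indeed, every component of $W_\tau$ has dimension $\dim W-1$, while almost all fibers of $W-W'$ have smaller dimension. By generic smoothness we may also shrink $W'$ to be smooth over $\A^1$.

\begin{lemma}\label{lem:eu}
Let $V\subset\A^1\times\A^n$ be an irreducible closed subvariety dominating $\A^1$. There is a constructible function $\varphi_V$ on $V$ whose restriction to $V_\tau$ is $\Eu([V_\tau])$ for almost all $\tau$.
\end{lemma}

\begin{proof}
On the open set where $t\colon V\to\A^1$ is smooth, consider the relative Gauss map $v\mapsto T_vV_{t(v)}$. Let $\mu\colon M\to V$ be the closure of its graph in $V\times\op{Gr}(\dim V-1,n)$, and put
\[
\varphi_V(v)=\int c(\mathcal T)\cap s(\mu^{-1}(v),M_{t(v)}).
\]
By \eqref{eq:dense}, for almost all $\tau$ the components of $M_\tau$ are the Nash blow-ups of the components of $V_\tau$, and all these components have multiplicity one. Segre classes are additive over the components of a pure-dimensional ambient scheme \cite[Lem.\ 4.2]{fulton}. So $\varphi_V$ restricts to $\Eu([V_\tau])$.

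It remains to show that $\varphi_V$ is constant on a dense open subset of each irreducible subvariety $Z\subset V$, which we may take to be smooth and affine. Let $Q$ be the normal cone of $M\times_VZ\subset M\times_{\A^1}Z$. Apply Lemma \ref{lem:flat} on a finite affine cover. After shrinking $Z$, the cone $Q$ is flat over $Z$ and $Q_v$ is the normal cone of $\mu^{-1}(v)\subset M_{t(v)}$. Thus $P=\mathbb P(Q\oplus1)$ is flat and projective over $Z$. By the definition of the Segre class,
\[
\varphi_V(v)=\int_{P_v}c(\mathcal T)\sum_{k\ge0}c_1(\mathcal O(1))^k .
\]
This is independent of $v\in Z$ by conservation of number \cite[Sec.\ 10.2]{fulton}.
\end{proof}

\begin{lemma}\label{lem:components}
Let $W\to V\to\A^1$ be dominant morphisms of irreducible varieties. There is an integer $\delta$ such that, for almost all $\tau$, each component of $W_\tau$ dominates a component of $V_\tau$, and each component of $V_\tau$ is dominated by exactly $\delta$ components of $W_\tau$.
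\end{lemma}

\begin{proof}
Let $E_W\to E_V\to\A^1$ be the finite maps of smooth curves given by the algebraic closures of $\C(t)$ in $\C(W)$ and in $\C(V)$. By \eqref{eq:dense} we may shrink $W$ and $V$. We can thus assume that $W\to V$ is flat, and that there are compatible morphisms $W\to E_W$ and $V\to E_V$. These two morphisms have geometrically irreducible generic fibers, so almost all of their fibers are irreducible \cite[Tag 0559]{stacks}. Hence, for almost all $\tau$, the components of $W_\tau$ and $V_\tau$ are indexed by the points of $E_W$ and $E_V$ over $\tau$. Since $W_\tau\to V_\tau$ is open, the lemma holds with $\delta=\deg(E_W\to E_V)$.
\end{proof}

\subsection{Proof of Theorem \texorpdfstring{A$'$}{A'}}

Embed $X$ as a closed subscheme of $\A^1\times\A^n$, with first coordinate $t$. Let $\pi\colon C\to X$ be the normal cone, which has pure dimension $n+1$. Let $C_i$ be the components of $C$ which dominate $\A^1$, let $m_i$ be their multiplicities, and put $V_i=\pi(C_i)$.

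By Lemma \ref{lem:flat} with $A=\C[t]$, for almost all $\tau$ the fiber $C_\tau$ is an effective Cartier divisor in $C$, and is the normal cone of $X_\tau\subset\A^n$. Discarding also the finitely many fibers which contain a component of $C$, we have $[C_\tau]=\sum m_i[(C_i)_\tau]$ by \cite[Lem.\ 1.7.2]{fulton}. Let $\delta_i$ be given by Lemma \ref{lem:components} for $C_i\to V_i$. That lemma and \eqref{eq:dense} show that
\[
\mathfrak c_{X_\tau}=\sum_ia_i\,[(V_i)_\tau],\qquad a_i=(-1)^{\dim V_i-1}m_i\delta_i ,
\]
for almost all $\tau$. By Lemma \ref{lem:eu}, the constructible function $\varphi=1_{X^0}\sum_ia_i\varphi_{V_i}$ therefore restricts to $\nu_{X^0_\tau}$ for almost all $\tau$. For such $\tau$ we have $\chi_B(X^0_\tau)=t_*\varphi(\tau)$, and $t_*\varphi$ is constant off a finite set by Lemma \ref{lem:fubini}. \qed

\end{document}
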